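\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Prop}{\mathit{Prop}}
\newcommand{\AP}{\mathit{AP}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Avg}{{\bigcirc}}
\newcommand{\LFP}{\mathit{LFP}}
\newcommand{\GFP}{\mathit{GFP}}
\newcommand{\order}{\mathit{order}}
\newcommand{\tr}{\mathit{tr}}
\newcommand{\avg}{\mathit{avg}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\cond}[3]{\mathbf{if}\ #1\ \mathbf{then}\ #2\ \mathbf{else}\ #3}

\title{A One-Fixpoint Proof of the Hardness of\\ PHFL Model Checking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
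\maketitle

\begin{abstract}
Mitani, Kobayashi and Tsukada proved that model checking of order-1 PHFL, a
probabilistic higher-order fixpoint logic, is $\Pi^1_1$-hard and
$\Sigma^1_1$-hard, and that it stays undecidable when only least fixpoints are
allowed. We obtain all three statements from one short reduction, which starts
from the normal form of $\Pi^1_1$ sets. It needs neither probabilistic automata
nor $\mu$-arithmetic, and its correctness proof uses no logical relation and no
transfinite induction. The reduction also sharpens the theorem: on a fixed
two-state Markov chain, a single $\mu$ gives $\Pi^1_1$-hardness and a single
$\nu$ gives $\Sigma^1_1$-hardness.
\end{abstract}

\section{Introduction}\label{sec:intro}

The modal $\mu$-calculus has been extended in two directions that are relevant
to verification. The higher-order fixpoint logic HFL~\cite{VV04} admits
fixpoints of predicate transformers, and the $\mu^p$-calculus~\cite{CKP15}
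admits probabilities. For either logic, model checking of finite systems is
decidable.

Mitani, Kobayashi and Tsukada~\cite{MKT21} combined the two extensions into a
logic called PHFL and showed that decidability is lost already at order~1. They
gave two separate reductions. The first starts from the value-1 problem for
probabilistic automata~\cite{GO10} and shows that the $\mu$-only fragment is
undecidable \cite[Corollary~3.6]{MKT21}. The second shows $\Pi^1_1$-hardness and
$\Sigma^1_1$-hardness \cite[Theorem~4.1]{MKT21}. It translates
$\mu$-arithmetic~\cite{Lub89} into PHFL and verifies the translation by a
logical relation and transfinite induction. The hardness of $\mu$-arithmetic is
in turn taken from results on fair termination~\cite{Har86,KTW18}.

In this paper we replace both reductions by a single direct one. A $\Pi^1_1$
statement says that a program terminates whichever natural numbers it is given
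along the way, and termination is a least fixpoint. The obstacle is to say
``for every $n$'', which in $\mu$-arithmetic is done with a greatest fixpoint.
In PHFL an average will do: for $b_0,b_1,\ldots\in\{0,1\}$,
\[
  \text{$b_n=1$ for every $n$}
  \quad\Longleftrightarrow\quad
  \sum_{n\ge0}2^{-n-1}b_n\ge 1 .
\]
The sum is $x_0$ for the unique bounded solution of
$x_n=\frac12b_n+\frac12x_{n+1}$. It can therefore be computed by the same least
fixpoint that expresses termination. The resulting formula is $\mu$-only, so it
proves undecidability of that fragment and $\Pi^1_1$-hardness at once, and its
De Morgan dual proves $\Sigma^1_1$-hardness. We keep the representation of
numbers from~\cite{MKT21}, but use none of the results of that paper. From
computability theory we need only Kleene's normal form and the Turing
completeness of register machines.

Section~\ref{sec:phfl} recalls PHFL, and Section~\ref{sec:hardness} contains the
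whole proof. Section~\ref{sec:related} compares it with earlier work, and
Section~\ref{sec:conclusion} concludes.

\section{PHFL: Syntax and Semantics}\label{sec:phfl}

This section fixes notation. The logic is exactly that of~\cite{MKT21}.

\subsection{Markov Chains}

A \emph{Markov chain} $M=(S,P,\rho_{\AP},s_{\mathrm{in}})$ has a finite state
set $S$, transition probabilities $P:S\times S\to[0,1]$ with
$\sum_{s'}P(s,s')=1$ for each $s$, a labeling $\rho_{\AP}:\AP\to2^S$, and an
initial state $s_{\mathrm{in}}$. Each atomic proposition $p\in\AP$ comes with a
complement $\overline p\in\AP$, which holds exactly where $p$ does not.

\subsection{Syntax}

Types and formulas are generated by
\begin{align*}
  \tau&::=\Prop\mid\tau_1\to\tau_2,\\
  \phi&::=p\mid X\mid\phi_1\lor\phi_2\mid\phi_1\land\phi_2\mid[\phi]_J
     \mid\square\phi\mid\lozenge\phi\mid\Avg\phi
     \mid\mu X.\phi\mid\nu X.\phi\mid\lambda X.\phi\mid\phi_1\,\phi_2 .
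\end{align*}
The bound $J$ is ``$\ge r$'' with $0<r\le1$ or ``$>r$'' with $0\le r<1$, where
$r$ is rational. Formulas are simply typed. Atomic propositions have type
$\Prop$, and the connectives $\lor,\land,[\cdot]_J,\square,\lozenge,\Avg$ take
and return $\Prop$. The formulas $\mu X.\phi$ and $\nu X.\phi$ have type $\tau$
when both $X$ and $\phi$ do. Put $\order(\Prop)=0$ and
$\order(\tau_1\to\tau_2)=\max(\order(\tau_1)+1,\order(\tau_2))$. A formula is
\emph{order-1} if its typing derivation uses only types of order at most~$1$,
and \emph{$\mu$-only} if $\nu$ does not occur in it.

\subsection{Semantics}

Let $D_\Prop=[0,1]^S$, and let $D_{\tau_1\to\tau_2}$ consist of the monotone maps
from $D_{\tau_1}$ to $D_{\tau_2}$. Under the pointwise order $\sqsubseteq$ these
are complete lattices, with pointwise joins. A formula $\phi$ of type $\tau$
denotes an element $\sem\phi(\rho)\in D_\tau$, which depends monotonically on
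the valuation $\rho$ of its free variables. Variables, abstractions and
applications have their usual meaning, and $p$ denotes the indicator function of
$\rho_{\AP}(p)$. The connectives $\lor$ and $\land$ are the pointwise maximum and
minimum. If $\phi$ denotes $v$, then at a state $s$:
\begin{itemize}
\item $[\phi]_J$ has value $1$ if $v(s)$ satisfies $J$, and value $0$ otherwise;
\item $\Avg\phi$ has value $\sum_{s'}P(s,s')\,v(s')$;
\item $\square\phi$ and $\lozenge\phi$ have as values the minimum and the maximum
  of $\{v(s')\mid P(s,s')>0\}$.
\end{itemize}
Finally, $\mu X.\phi$ and $\nu X.\phi$ denote the least and greatest fixpoints
$\LFP(h)$ and $\GFP(h)$ of the map $h(x)=\sem\phi(\rho[X\mapsto x])$. By the
Knaster--Tarski theorem, $h(x)\sqsubseteq x$ implies $\LFP(h)\sqsubseteq x$.

For a closed formula $\phi$ of type $\Prop$, the notation $M\models\phi$ means
$\sem\phi(s_{\mathrm{in}})=1$. The \emph{model-checking problem} asks, given $M$
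and $\phi$, whether this holds.

\section{Hardness of Order-1 PHFL Model Checking}\label{sec:hardness}

We prove the following theorem. Hardness refers to computable many-one
reductions.

\begin{theorem}\label{thm:main}
Model checking of order-1 PHFL is $\Pi^1_1$-hard and $\Sigma^1_1$-hard. More
precisely, there is a two-state Markov chain over which the problem is
\begin{enumerate}
\item $\Pi^1_1$-hard for order-1 formulas with one occurrence of $\mu$ and none
  of $\nu$, and
\item $\Sigma^1_1$-hard for order-1 formulas with one occurrence of $\nu$ and
  none of $\mu$.
\end{enumerate}
\end{theorem}

Since the halting problem belongs to $\Pi^1_1$, part~(1) also gives the other
negative result of~\cite{MKT21}.

\begin{corollary}\label{cor:undecidable}
Model checking of $\mu$-only, order-1 PHFL is undecidable.
\end{corollary}

Section~\ref{sec:loops} presents $\Pi^1_1$ sets as termination problems for
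loops. Section~\ref{sec:reduction} expresses termination by one least fixpoint
and proves part~(1). Section~\ref{sec:duality} derives part~(2).

\subsection{Loops with Unbounded Choice}\label{sec:loops}

We use two textbook facts.
\begin{description}
\item[Normal form {\cite[Chapter~16]{Rog67}}.] A set $A\subseteq\Nat$ is
  $\Pi^1_1$ exactly when there is a decidable relation
  $R\subseteq\Nat\times\Nat^*$ such that, for all $a$,
  \[
    a\in A\iff
    \forall\alpha\in\Nat^\Nat.\ \exists j\in\Nat.\
    R\bigl(a,\alpha(0)\cdots\alpha(j-1)\bigr).
  \]
  The $\Sigma^1_1$ sets are the complements of the $\Pi^1_1$ sets.
\item[Register machines {\cite[Chapters~1--3]{Cut80}}.] Every computable function
  on natural numbers is computed by a finite list of instructions of the forms
  $X:=0$, $X:=X+1$, $X:=X'$ and
  $\mathbf{if}\ X=X'\ \mathbf{goto}\ \ell$.
\end{description}

\begin{definition}[Loops]
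\emph{Terms} over the variables $X_0,\ldots,X_k,Y$ are given by
\[
  t::=X_i\mid Y\mid 0\mid t+1\mid\cond{t_1\le t_2}{t_3}{t_4}
\]
and are evaluated in $\Nat$. A \emph{loop} is a tuple $L=(t_0,\ldots,t_k)$ of
terms, read as the program
\[
  \mathbf{while}\ X_0\ne0\ \mathbf{do}\
  \{\,\text{choose any }Y\in\Nat;\ \ (X_0,\ldots,X_k):=(t_0,\ldots,t_k)\,\}.
\]
For $c=(c_0,\ldots,c_k)\in\Nat^{k+1}$ and $n\in\Nat$, let $\nxt(c,n)$ be the value
of $(t_0,\ldots,t_k)$ at $(X_0,\ldots,X_k)=c$ and $Y=n$. An \emph{infinite run}
from $c$ is a sequence $(c^i,n_i)_{i\in\Nat}$ with $c^0=c$ such that $c^i_0\ne0$
and $c^{i+1}=\nxt(c^i,n_i)$ for all $i$. We call $c$ \emph{terminating} if there
is no infinite run from it.
\end{definition}

The next lemma is a form of a classical observation about countable
nondeterminism \cite{Cha78,AP86}.

\begin{lemma}\label{lem:loop}
For every $\Pi^1_1$ set $A$ there is a loop such that, for all $a\in\Nat$, we have
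$a\in A$ if and only if $(1,a,0,\ldots,0)$ is terminating.
\end{lemma}

\begin{proof}
Take $R$ from the normal form. Then $a\in A$ exactly when the program
\[
  u:=\varepsilon;\quad
  \mathbf{while}\ \lnot R(a,u)\ \mathbf{do}\
  \{\,\text{choose any }n\in\Nat;\ \ \text{append $n$ to $u$}\,\}
\]
has no infinite execution. Code the sequence $u$ by a number. Testing $R$ and
appending are total computable operations, so they can be carried out by register
subroutines. The program thus becomes a list of instructions $1,\ldots,m$ on
registers $X_1,\ldots,X_k$, each of which is a register instruction or a choice
``$X_i:=Y$ for any $Y$''. Initially $X_1=a$ and the other registers are~$0$.

Let $X_0$ hold the number of the current instruction, with $0$ meaning that the
program has stopped. For $0\le i\le k$, the value of $X_i$ after instruction
$\ell$ is given by a term $t_{\ell,i}$, since an equality test amounts to two
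$\le$ tests. Put
\[
  t_i=\cond{X_0\le1}{t_{1,i}}{\bigl(\cond{X_0\le2}{t_{2,i}}{\cdots\ t_{m,i}}\bigr)}.
\]
Each iteration of the loop $(t_0,\ldots,t_k)$ executes one instruction of the
program.
\end{proof}

\subsection{The Reduction}\label{sec:reduction}

Let $M$ be the Markov chain of a fair coin. Its states are $s_0$ and $s_1$, all
four transition probabilities are $\frac12$, the initial state is $s_0$, and $p$
holds only at $s_0$. We write $v\in D_\Prop$ as the pair $(v(s_0),v(s_1))$. Thus
$p$ denotes $(1,0)$, and $\Avg$ replaces both components of a pair by their mean.
We use the abbreviation
\[
  \avg(\phi,\psi):=\Avg\bigl((p\land\phi)\lor(\overline p\land\psi)\bigr).
\]
If $\phi$ and $\psi$ denote $v$ and $v'$, this formula has the value
$\frac12v(s_0)+\frac12v'(s_1)$ at both states.

Following~\cite{MKT21}, we represent $n\in\Nat$ by
$\widehat n=(2^{-n},1-2^{-n})$. Terms are translated into fixpoint-free formulas
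of type $\Prop$:
\begin{align*}
  \tr(X_i)&=X_i,\qquad\tr(Y)=Y,\qquad\tr(0)=p,\\
  \tr(t+1)&=\bigl(p\land\Avg(p\land\tr(t))\bigr)\lor
            \bigl(\overline p\land\Avg(p\lor\tr(t))\bigr),\\
  \tr(\cond{t_1\le t_2}{t_3}{t_4})
   &=\bigl([\avg(\tr(t_1),\tr(t_2))]_{\ge1/2}\land\tr(t_3)\bigr)\\
   &\qquad\lor\bigl([\avg(\tr(t_2),\tr(t_1))]_{>1/2}\land\tr(t_4)\bigr).
\end{align*}

\begin{lemma}\label{lem:terms}
Suppose that $t$ evaluates to $n$ under an assignment of numbers to its
variables. Then $\tr(t)$ denotes $\widehat n$ when each variable is bound to the
representation of its number.
\end{lemma}

\begin{proof}
By induction on $t$. Variables and $0$ are immediate. If $\tr(t)$ denotes
$\widehat n$, then $p\land\tr(t)$ and $p\lor\tr(t)$ denote $(2^{-n},0)$ and
$(1,1-2^{-n})$. Their means $2^{-n-1}$ and $1-2^{-n-1}$ are the components of
$\widehat{n+1}$. For a conditional, $\avg(\widehat m,\widehat n)$ has the value
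$\frac12+\frac12(2^{-m}-2^{-n})$. So if $t_1,t_2$ evaluate to $m,n$, the first
guard is $(1,1)$ when $m\le n$, the second is $(1,1)$ when $n<m$, and in each case
the other guard is $(0,0)$.
\end{proof}

To a loop $L=(t_0,\ldots,t_k)$ we associate the order-1 formula
\[
  \Phi_L:=\mu F.\,\lambda X_0\cdots\lambda X_k.\,\lambda Y.\
  \avg\Bigl(\bigl[X_0\lor F\,\tr(t_0)\cdots\tr(t_k)\,p\bigr]_{\ge1},\ \
            F\,X_0\cdots X_k\,\tr(Y+1)\Bigr)
\]
of type $\tau=\Prop^{k+2}\to\Prop$. The first argument of $\avg$ checks that the
loop has stopped or terminates after the choice $Y$. The second moves on to the
choice $Y+1$.

Let $H:D_\tau\to D_\tau$ be the map defined by the body of $\mu F$, and let
$f=\LFP(H)=\sem{\Phi_L}$. Call $g\in D_\tau$ \emph{flat} if each of its values in
$D_\Prop$ has two equal components. Because of the outer $\avg$, every $H(g)$ is
flat, and hence so is $f$. For flat $g$, let $g(c,n)\in[0,1]$ be the common
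component of $g\,\widehat{c_0}\cdots\widehat{c_k}\,\widehat n$. Note that
$\widehat{c_0}(s_0)=1$ only for $c_0=0$. Lemma~\ref{lem:terms} therefore gives,
for flat $g$,
\begin{equation}\label{eq:H}
  H(g)(c,n)=\tfrac12\,b_g(c,n)+\tfrac12\,g(c,n+1),
\end{equation}
where
\[
  b_g(c,n)=
  \begin{cases}
    1&\text{if $c_0=0$ or $g(\nxt(c,n),0)=1$,}\\
    0&\text{otherwise.}
  \end{cases}
\]

\begin{lemma}\label{lem:correct}
$f(c,0)=1$ if and only if $c$ is terminating.
\end{lemma}

\begin{proof}
Suppose that $f(c,0)<1$. If $b_f(c,n)$ were $1$ for all $n$, then \eqref{eq:H} and
$f=H(f)$ would give $1-f(c,0)=2^{-n}(1-f(c,n))\le2^{-n}$ for all $n$, a
contradiction. So $b_f(c,n)=0$ for some $n$, which means that $c_0\ne0$ and
$f(\nxt(c,n),0)<1$. Repeating the argument from $\nxt(c,n)$ produces an infinite
run from $c$.

Conversely, let $(c^i,n_i)_{i\in\Nat}$ be an infinite run from $c$. Let $W$ be the
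set of flat $g\in D_\tau$ such that
\begin{equation}\label{eq:bound}
  g(c^i,n)\le1-2^{\,n-n_i-1}\qquad\text{for all $i$ and all $0\le n\le n_i$.}
\end{equation}
We check that $g\in W$ implies $H(g)\in W$.
\begin{itemize}
\item Case $n=n_i$. We have $c^i_0\ne0$, and $g(c^{i+1},0)<1$ by
  \eqref{eq:bound}. Hence $b_g(c^i,n_i)=0$, and \eqref{eq:H} gives
  $H(g)(c^i,n_i)\le\frac12$, as required.
\item Case $n<n_i$. By \eqref{eq:H} and \eqref{eq:bound},
  $H(g)(c^i,n)\le\frac12+\frac12(1-2^{\,n-n_i})=1-2^{\,n-n_i-1}$.
\end{itemize}
Joins are pointwise, so $w=\bigsqcup W$ belongs to $W$. Then $H(w)\in W$, whence
$H(w)\sqsubseteq w$ and $f\sqsubseteq w$. In particular
$f(c,0)\le w(c^0,0)<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Given a $\Pi^1_1$ set $A$, take the loop $L$ of Lemma~\ref{lem:loop}. For
$a\in\Nat$, regarded as the term $0+1+\cdots+1$, put
\[
  \phi_a:=\bigl[\,\Phi_L\ \tr(1)\ \tr(a)\ \underbrace{p\ \cdots\ p}_{k}\,\bigr]_{\ge1}.
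\]
This closed order-1 formula is computable from $a$, and its only fixpoint operator
is the $\mu$ of $\Phi_L$. By Lemmas~\ref{lem:loop}, \ref{lem:terms}
and~\ref{lem:correct}, $\sem{\phi_a}(s_0)$ is $1$ if $a\in A$ and $0$ otherwise.
\end{proof}

\subsection{Duality}\label{sec:duality}

Let $\phi^d$ be obtained from $\phi$ by interchanging $p$ with $\overline p$,
$\land$ with $\lor$, $\square$ with $\lozenge$, $\mu$ with $\nu$, and
$[\cdot]_{\ge r}$ with $[\cdot]_{>1-r}$. This is the usual De Morgan dual, and it
has the same type and order as $\phi$.

\begin{lemma}\label{lem:dual}
$\sem{\phi^d}=1-\sem\phi$ for every closed formula $\phi$ of type $\Prop$.
\end{lemma}

\begin{proof}
Put $v^*=1-v$ on $D_\Prop$ and $g^*(x)=(g(x^*))^*$ at function types. By induction
on types, $*$ is an order-reversing involution of each $D_\tau$. We apply it to
valuations componentwise, and show
$\sem{\phi^d}(\rho^*)=(\sem\phi(\rho))^*$ by induction on $\phi$. Variables and
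atomic propositions are immediate. Abstractions and applications follow from the
definition of $g^*$. For the connectives, $x\mapsto1-x$ exchanges minima and maxima
and commutes with weighted averages, and exactly one of $x\ge r$ and $1-x>1-r$
holds. For $\mu X.\psi$ and $\nu X.\psi$, let
$h(x)=\sem\psi(\rho[X\mapsto x])$. By the induction hypothesis, the corresponding
map for $\psi^d$ and $\rho^*$ is $h^*$. As $*$ is an order-reversing bijection
between the fixpoints of $h$ and those of $h^*$, we get $\GFP(h^*)=\LFP(h)^*$ and
$\LFP(h^*)=\GFP(h)^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Every $\Sigma^1_1$ set is the complement of a $\Pi^1_1$ set $A$. With $\phi_a$ as
above, Lemma~\ref{lem:dual} shows that $M\models\phi_a^d$ if and only if
$a\notin A$. The only fixpoint operator of $\phi_a^d$ is one $\nu$.
\end{proof}

\section{Related Work}\label{sec:related}

The closest work is that of Mitani et al.~\cite{MKT21}. The representation
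$(2^{-n},1-2^{-n})$, and the comparison of two numbers by testing an average against
$\frac12$, are theirs; Lemma~\ref{lem:terms} adapts them from a four-state chain to
the coin. They credit the idea of representing $n$ by $2^{-n}$ to Kobayashi, Dal
Lago and Grellois~\cite{KDG20}. The proofs differ in how they reach the analytical
hierarchy. Theirs reproduces the least and greatest fixpoints of $\mu$-arithmetic
inside PHFL and appeals to the hardness of that logic. Ours obtains the universal
quantifier from a threshold inside the recursion. Only one fixpoint then has to be
analyzed, and the separate reduction from the value-1 problem becomes unnecessary.
To our knowledge, $\Pi^1_1$-hardness without fixpoint alternation has not been
observed before.

The constructions of~\cite{MKT21} remain of interest apart from the hardness
statements. One embeds the whole higher-order fixpoint arithmetic, and the other
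uses no threshold inside its fixpoint. Tay, Beohar and Grellois~\cite{TBG26} have
recently generalized the latter to a coalgebraic HFL.

The $\Pi^1_1$-completeness of termination under countable nondeterminism goes back
to Chandra~\cite{Cha78} and to Apt and Plotkin~\cite{AP86}. It is also a familiar
fact that, for a distribution with full support on a countable set, ``with
probability one'' means ``always''. Majumdar and Sathiyanarayana~\cite{MS24}
simulate unbounded choice by coin tosses and binary nondeterminism to prove that
positive almost-sure termination is $\Pi^1_1$-complete. Their argument works with
schedulers and expected running times, where ours uses nested thresholds.
Lemma~\ref{lem:dual} is standard; see Lozes~\cite{Loz15} for negation elimination in
HFL, whose applicability to PHFL is noted in~\cite{MKT21}.

\section{Conclusion}\label{sec:conclusion}

We have derived the undecidability, $\Pi^1_1$-hardness and $\Sigma^1_1$-hardness of
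order-1 PHFL model checking from one formula over a fair coin. The proof shows that
fixpoint alternation is not needed for these lower bounds, since a probability-one
test under a least fixpoint already quantifies over all natural numbers. Upper
bounds, and the decidable fragment of~\cite{MKT21}, are outside the scope of this
paper.

\end{document}
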